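\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Exact orbital angular momentum transfer to vortex beams in Kerr spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the orbital angular momentum (OAM) that a narrow light beam acquires from a Kerr black hole, at leading order in the wavelength and exactly in the mass, the spin and the direction of incidence. The hole acts as an astigmatic lens whose axes turn along the ray, with no spin-to-orbital conversion. A Laguerre-Gaussian mode of charge $\ell$ and radial index $n_r$ leaves with mean OAM $\ell\F+(2n_r+|\ell|+1)\G$. We obtain both coefficients in closed form through elliptic functions, together with the complete spiral spectrum of a scattered Gaussian beam. In weak lensing, a Gaussian beam of Rayleigh range $z_R$ focused at impact parameter $b$ gains $16M^2a\cos\theta_o\,(2z_R/b-b/z_R)/b^3$, which replaces the existing $q$-plate estimate. Near the photon shell the OAM grows as the inverse square of the distance from the critical curve, and its handedness becomes independent of the input. For every incident beam, the probability that a photon is twisted in the sense of the line-of-sight spin of the hole tends to one, provided that this spin component does not vanish.
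\end{abstract}

\maketitle

\section{Introduction}

A paraxial beam of light carries two kinds of angular momentum along its axis. The spin angular momentum (SAM) is fixed by the circular polarization. The orbital angular momentum (OAM) is fixed by the transverse profile: a field proportional to $e^{im\varphi}$ has $m\hbar$ per photon \cite{Allen}. The weights of the different values of $m$ form the spiral spectrum \cite{Torner}, and Laguerre-Gaussian (LG) modes are the standard beams with a single line in this spectrum. In the laboratory, OAM can be produced by a $q$-plate, which reverses the SAM \cite{Marrucci}, or by astigmatic lenses, which leave the SAM alone \cite{Beijersbergen,Courtial}.

Harwit proposed that a rotating black hole (BH) could also twist light \cite{Harwit}. The idea was explored numerically for a coherent accretion disk \cite{TTMA} and applied to images of M87* \cite{M87}. Tamburini, Feleppa, Licata and Thid\'e \cite{TFLT} then sought an analytic law. Modeling the Kerr lens as a $q$-plate driven by the gravitational Faraday rotation \cite{ITT}, they estimated
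\begin{equation}
\langle m\rangle\simeq\frac{5\pi}{4}\,\frac{M^2a\cos\theta_o}{r_{\min}^3}
\label{old}
\end{equation}
for weak deflection, where $\theta_o$ is the angle between the spin and the line of sight. They also argued that $m$ may exceed unity close to the hole.

Other studies treat related parts of the problem. Yang and Casals \cite{YC} found, by semi-analytic and numerical methods, a small asymmetry in the spiral spectrum of a point source near a Kerr BH. The OAM of gravitationally scattered scalar waves was examined in Ref.~\cite{scalar}. Exirifard, Culf and Karimi \cite{ECK} computed the distortion of transverse modes to first order in the curvature, an order at which the mean OAM of an LG mode does not change. The orbital Hall effect and the precession of a given OAM are treated in Refs.~\cite{QLZ,Silenko}. To our knowledge, the OAM that a Kerr BH gives to a beam of finite width has not been derived, even in the weak field.

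In this work we derive it for every scattered Kerr ray. The general result is Eq.~\eqref{law}, with the ray matrix of Eqs.~\eqref{map} and \eqref{S}. Its weak-lensing form, Eq.~\eqref{weak}, replaces Eq.~\eqref{old}. Its strong-lensing form, Eq.~\eqref{shell}, gives a sign rule that holds for all input beams. We build on three known ingredients: the paraxial equation along a null geodesic \cite{Blau,ECK}, the tidal field of type D spacetimes \cite{HSS,CFK}, and the description of OAM by second moments \cite{Gao,AB}. The Jacobi equation of Kerr is known to be integrable \cite{CHKK}. We solve it by means of a planar Newtonian problem, which gives the solution directly in the frame where the OAM is measured.

\section{SAM and OAM along a Kerr ray}

We set $G=c=\hbar=1$, take $0\le a\le M$, and write $\mathbf a$ for the spin vector per unit mass. In Boyer-Lindquist coordinates let
\begin{equation}
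y=a\cos\theta,\qquad \zeta=r+iy,\qquad \Sigma=|\zeta|^2,\qquad \Delta=r^2-2Mr+a^2 .
\end{equation}
Consider a ray of unit energy, axial angular momentum $\lambda$ and Carter constant $\eta$. A dot denotes the derivative in the affine parameter $s$, and a prime the derivative in the Mino time $\tau$, where $ds=\Sigma\,d\tau$. Carter's equations \cite{Carter} read
\begin{equation}
r'^2=R(r)\equiv r^4+2\E r^2+2\mu r-Q,\qquad y'^2=Q+2\E y^2-y^4,
\label{carter}
\end{equation}
with
\begin{equation}
2\E=a^2-\lambda^2-\eta,\qquad Q=a^2\eta,\qquad \mu=MK,\qquad K=\eta+(\lambda-a)^2\ge0 .
\end{equation}
A scattered ray comes from infinity, turns at a simple root $r_0$ of $R$ outside the horizon, and returns to infinity. It has $K>0$, because $R$ is a perfect square when $K=0$. It also has $\E<0$, because otherwise $Q\le a^4$ and $R\ge r^4-a^4>0$ outside the horizon. The second of Eqs.~\eqref{carter} then gives $Q\ge0$.

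The SAM takes no part in the process. In any spacetime the vacuum Maxwell equations decouple into equations for the self-dual and anti-self-dual parts of the field, which at positive frequency are the two helicities. Helicity is therefore conserved exactly, as has long been known \cite{Plebanski,Mashhoon}. The Faraday matrix is a rotation, so it multiplies each circular state by a phase and does not exchange the two states as a $q$-plate would.

To follow the OAM, we use null Fermi coordinates $(s,v,x_1,x_2)$ built on a parallel frame along the ray \cite{Blau}. With $z=x_1+ix_2$, the vacuum metric is
\begin{equation}
g=-2\,ds\,dv+|dz|^2+\re(\Psi\bar z^2)\,ds^2+\dots ,
\end{equation}
where $\Psi(s)$ is the tidal field. A beam of frequency $\omega$ and fixed Rayleigh range varies on the scales $x_i\sim\omega^{-1/2}$ and $v\sim\omega^{-1}$. On these scales the omitted metric terms and the connection terms in the Lorenz-gauge wave equation have relative order $\omega^{-1/2}$. Each transverse component $\psi e^{-i\omega v}$ of the potential thus obeys \cite{ECK}
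\begin{equation}
i\partial_s\psi=-\frac{1}{2\omega}\nabla_\perp^2\psi-\frac{\omega}{2}\re(\Psi\bar z^2)\,\psi .
\label{parax}
\end{equation}
This standard short-wavelength limit is our only physical approximation. It is taken at fixed ray, before the source and the observer are moved to infinity.

The OAM about the ray is $m=\omega(x_1p_2-x_2p_1)$, where $\mathbf p=-i\nabla_\perp/\omega$. The Hamiltonian in Eq.~\eqref{parax} is quadratic, so the Heisenberg operators obey the classical Jacobi equation, and symmetrized moments evolve like those of a bundle of rays:
\begin{equation}
\ddot z=\Psi\bar z,\qquad \frac{d\langle m\rangle}{ds}=\omega\,\im\big(\Psi\langle\bar z^2\rangle\big).
\label{jacobi}
\end{equation}

We recall how $\Psi$ follows from the type D structure \cite{HSS,CFK}. In the Kinnersley tetrad $(l,n,\mathsf m,\bar{\mathsf m})$ the only Weyl scalar is $\Psi_2=-M/\bar\zeta^3$. Let $e=(e_1+ie_2)/\sqrt2$ be the parallel screen vector, with $(e_1,e_2)$ right-handed about the tangent $k$. We can write $k=\Lambda(l+\bar\beta\mathsf m+\beta\bar{\mathsf m}+|\beta|^2n)$ and, modulo $k$, $e=e^{i\chi}(\mathsf m+\beta n)$. Up to sign, $\Psi$ is the Weyl component on $(k,e,k,e)$, which equals $6(\Lambda\beta e^{i\chi})^2\Psi_2$. By the Walker-Penrose theorem \cite{WP}, $\bar\zeta\Lambda\beta e^{i\chi}$ is constant along the ray. Its squared modulus is $K/2$, since the part of $k$ in the $(\mathsf m,\bar{\mathsf m})$ plane has squared norm $K/\Sigma$. After a constant rotation of the screen,
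\begin{equation}
\Psi=\frac{3\mu}{\bar\zeta^{\,5}} .
\label{Psi}
\end{equation}
The hole is thus an astigmatic lens whose axes lie at the angle $\frac52\arctan(y/r)$. They turn along the ray only if the hole rotates and the ray is not equatorial.

\subsection{Exact evolution of the OAM}

Label the incoming and outgoing ends of the ray by $-$ and $+$, and define $s_\pm$ by $r=\pm(s-s_\pm)+o(1)$. Since $\Psi=O(|s|^{-5})$, each solution of the Jacobi equation approaches straight lines $\mathbf x_\pm+(s-s_\pm)\mathbf p_\pm$. They are related by a ray matrix with $2\times2$ blocks,
\begin{equation}
\mathbf x_+=\sA\mathbf x_-+\sB\mathbf p_-,\qquad \mathbf p_+=\sC\mathbf x_-+\sD\mathbf p_- .
\end{equation}
Let the incoming beam be an LG mode of charge $\ell$, radial index $n_r$ and Rayleigh range $z_R$, which in flat space would have its waist at $s-s_-=s_0$. Put $N=2n_r+|\ell|+1$ and $q=-s_0-iz_R$. Its symmetrized moments are
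\begin{equation}
\omega\langle x_ix_j\rangle=\frac{N|q|^2}{2z_R}\delta_{ij},\qquad
\omega\langle p_ip_j\rangle=\frac{N}{2z_R}\delta_{ij},\qquad
\omega\langle x_ip_j\rangle=-\frac{Ns_0}{2z_R}\delta_{ij}+\frac{\ell}{2}\epsilon_{ij},
\label{moments}
\end{equation}
where $\epsilon$ is antisymmetric with $\epsilon_{12}=1$. Averaging $m_+=\omega\,\mathbf x_+^\top\epsilon\,\mathbf p_+$ gives
\begin{equation}
\begin{gathered}
\langle m\rangle_+=\ell\,\F+N\,\G,\\
\F=\tfrac12\tr\big[(\sB^\top\epsilon\,\sC-\sA^\top\epsilon\,\sD)\epsilon\big],\qquad
\G=\frac{1}{2z_R}\re\tr\big[(q\sA+\sB)^\dagger\epsilon\,(q\sC+\sD)\big].
\end{gathered}
\label{law}
\end{equation}
The factor $\F$ rescales the OAM already present, and $\G$ is the OAM given to an untwisted Gaussian beam. It remains to find the ray matrix.

The key fact is that the variable $W=\zeta^2/2$ obeys a Newtonian equation in the plane,
\begin{equation}
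\ddot W=1-\frac{\mu}{\bar\zeta^{\,3}} .
\label{newton}
\end{equation}
This is an instance of the Levi-Civita transformation \cite{LC}. To prove it, note that $\dot W=\zeta'/\bar\zeta$, so that $\ddot W=(\zeta''\bar\zeta-|\zeta'|^2)/(\zeta\bar\zeta^3)$. Equations~\eqref{carter} and their derivatives give
\begin{equation}
\zeta''=\tfrac12(\zeta^3+3\zeta\bar\zeta^2)+2\E\zeta+\mu,\qquad
|\zeta'|^2=\tfrac12\Sigma(\zeta^2+\bar\zeta^2)+2\E\Sigma+\mu(\zeta+\bar\zeta).
\end{equation}
Hence $\zeta''\bar\zeta-|\zeta'|^2=\zeta(\bar\zeta^3-\mu)$, which is Eq.~\eqref{newton}. Conversely, any initial data with $\zeta\ne0$ determine $\E$ and $Q$ uniquely through Eqs.~\eqref{carter}. These equations therefore describe all solutions of Eq.~\eqref{newton}.

Now vary the planar orbit at fixed $s$ and $\mu$. Since $\delta W=\zeta\,\delta\zeta$, we find $\delta\ddot W=3\mu\,\delta\bar W/\bar\zeta^5$, which is the Jacobi equation with the tidal field \eqref{Psi}. All four Jacobi fields are thus of the form $z=\delta W$, up to an irrelevant normalization. The varied orbits only serve to generate these solutions and need not be geodesics of the given hole. In particular, the construction also covers $a=0$.

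Let $y_\pm$ and $y'_\pm$ be the limits of $y$ and $y'$ at the two ends, and put $u_\pm=\pm y_\pm$ and $u'_\pm=\pm y'_\pm$. For the physical ray, with asymptotic directions of propagation $\mathbf n_\pm$ and impact vectors $\mathbf b_\pm$, these quantities are
\begin{equation}
u_\pm=\mathbf a\cdot\mathbf n_\pm,\qquad u'_\pm=-\mathbf a\cdot\mathbf b_\pm .
\end{equation}
With $t=s-s_\pm$, Eqs.~\eqref{carter} give $r=|t|+(u_\pm^2-\E)/|t|+O(t^{-2})$ and $y=y_\pm\mp y'_\pm/r+O(r^{-2})$. Therefore
\begin{equation}
W=\tfrac12t^2+iu_\pm t+\tfrac12u_\pm^2-\E-iu'_\pm+O(1/t).
\label{asym}
\end{equation}
This expansion can be differentiated in the parameters, because $1/r$ and $y$ are analytic in $\tau$ at the ends. Its variation gives, at either end,
\begin{equation}
\begin{pmatrix}x_1\\x_2\\p_1\\p_2\end{pmatrix}_{\!\pm}
=\mathsf N(u_\pm)\begin{pmatrix}\delta s_\pm\\ \delta\E\\ \delta u_\pm\\ \delta u'_\pm\end{pmatrix},\qquad
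\mathsf N(u)=\begin{pmatrix}0&-1&u&0\\-u&0&0&-1\\-1&0&0&0\\0&0&1&0\end{pmatrix}.
\label{N}
\end{equation}
The matrix $\mathsf N$ is always invertible. In these variables the outgoing OAM is
\begin{equation}
m_+/\omega=u_+(\delta u_+^2-\delta s_+^2)-\delta\E\,\delta u_+-\delta u'_+\,\delta s_+ .
\label{mout}
\end{equation}

The two ends are connected by the radial elliptic integrals
\begin{equation}
T=2\int_{r_0}^\infty\frac{dr}{\sqrt R},\qquad
U=2\int_{r_0}^\infty\Big(\frac{r^2}{\sqrt R}-1\Big)dr-2r_0 .
\label{TU}
\end{equation}
Here $T$ is the total Mino time, and $s_+-s_-=U+\int_0^Ty^2d\tau$. For the polar motion we use the solution of $f'^2=1+2\E f^2-Qf^4$ with $f(0)=0$ and $f'(0)=1$,
\begin{equation}
f(\tau)=\Omega^{-1}\mathrm{sd}(\Omega\tau,k_*),\qquad \Omega^2=2\sqrt{\E^2+Q},\qquad k_*^2=\tfrac12+\E/\Omega^2 ,
\label{f}
\end{equation}
and its integral $H(\tau)=\int_0^\tau f^2$. After a rescaling, the addition theorems for $\mathrm{sn}$ and for Jacobi's epsilon function \cite{DLMF} state that
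\begin{equation}
f(\sigma+\tau)=\frac{f(\sigma)f'(\tau)+f'(\sigma)f(\tau)}{1+Qf(\sigma)^2f(\tau)^2},\qquad
H(\sigma+\tau)=H(\sigma)+H(\tau)+f(\sigma)f(\tau)f(\sigma+\tau).
\end{equation}
Every polar orbit has the form $y=\sqrt Q\,f(\sigma+\tau)$. The scattering map is therefore
\begin{equation}
u_+=-\frac{u_-f'(T)+u'_-f(T)}{1+u_-^2f(T)^2},\qquad
u'_+=\frac{\partial u_+}{\partial T},\qquad
s_+=s_-+U+QH(T)-u_-u_+f(T),
\label{map}
\end{equation}
with $Q=u_-'^2+u_-^4-2\E u_-^2$. The ray matrix is its Jacobian at fixed $\mu$, expressed in the screen basis:
\begin{equation}
\begin{pmatrix}\sA&\sB\\ \sC&\sD\end{pmatrix}
=\mathsf N(u_+)\,\frac{\partial(s_+,\E,u_+,u'_+)}{\partial(s_-,\E,u_-,u'_-)}\,\mathsf N(u_-)^{-1}.
\label{S}
\end{equation}
Equations~\eqref{law}, \eqref{map} and \eqref{S} are the exact transfer law. They are regular for every scattered ray, including rays along the axis, rays in the equatorial plane and rays that cross caustics.

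The same matrix determines the spiral spectrum $P_m$. Equation~\eqref{parax} is even under $z\to-z$, so only lines with even $m-\ell$ appear. In particular, a Gaussian beam develops no $m=\pm1$ lines about its central ray. Such a beam leaves as $\psi\propto\exp(i\omega\,\mathbf x^\top Z\mathbf x/2)$, with the symmetric matrix $Z=(q\sC+\sD)(q\sA+\sB)^{-1}$ \cite{AK}. If $O$ is the rotation by $\vartheta$, the overlap of $\psi$ with its rotated copy is a Gaussian integral:
\begin{equation}
\sum_mP_me^{im\vartheta}
=\left[\frac{\det\big(i\bar Z-iO^\top ZO\big)}{4\det\im Z}\right]^{-1/2}
=\big[1+c\,(1-\cos2\vartheta)-i\G\sin2\vartheta\big]^{-1/2}.
\end{equation}
Here $c=\tr(Z_0^\dagger Z_0)/(4\det\im Z)\ge|\G|$, and $Z_0$ is the traceless part of $Z$. The second equality holds because $O$ rotates the two components of $Z_0$ by $2\vartheta$, and the coefficient of the sine is fixed by the mean. Heine's expansion $(\xi-\cos\phi)^{-1/2}=(\sqrt2/\pi)\sum_j\mathsf Q_{|j|-1/2}(\xi)e^{ij\phi}$ in Legendre functions of the second kind \cite{CT} then gives
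\begin{equation}
P_{2j}=\frac1\pi\sqrt{\frac{2}{\Upsilon}}\left(\frac{c+\G}{c-\G}\right)^{j/2}\mathsf Q_{|j|-1/2}\!\left(\frac{1+c}{\Upsilon}\right),\qquad \Upsilon=\sqrt{c^2-\G^2},
\label{spectrum}
\end{equation}
where $\Upsilon=0$ is understood as a limit. The spectrum is symmetric exactly when $\G=0$.

\subsection{OAM from weak lensing}

We now obtain $\F$ and $\G$ at order $M^2$, to all orders in $a$, for impact parameters $b>a$. We work directly from Eq.~\eqref{jacobi}, which will provide a check on the map. Set $s_-=0$, drop the label $-$ from the incoming data, and write $a_\perp^2=a^2-u^2$.

Let $z_0(s)$ be the freely propagating solution. The term of first order in $\Psi$ vanishes, because $\langle\bar z_0^2\rangle=0$. The next term follows by inserting $z=z_0+\int_{-\infty}^s(s-t)\Psi(t)\bar z_0(t)\,dt$ into the torque. The resulting integrand is symmetric in $s$ and $t$, so
\begin{equation}
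\langle m\rangle_+-\ell=\iint_{\mathbb R^2}(s-t)\,\im\big[\Psi(s)\bar\Psi(t)\,\Gamma(s,t)\big]\,ds\,dt+O(M^3),
\end{equation}
where, by Eq.~\eqref{moments},
\begin{equation}
\Gamma(s,t)=\omega\langle\bar z_0(s)z_0(t)\rangle=\frac{N}{z_R}\big[|q|^2-s_0(s+t)+st\big]-i\ell(s-t).
\end{equation}
The remainder is controlled by the norm $\int(1+s^2)|\Psi|\,ds=O(M)$. In terms of the moments $I_j=\int s^j\Psi\,ds$,
\begin{equation}
\F-1=2|I_1|^2-2\re(I_2\bar I_0),\qquad
\G=\frac{2}{z_R}\im\big(|q|^2I_1\bar I_0-s_0I_2\bar I_0+I_2\bar I_1\big).
\end{equation}

At this order $\zeta$ can be evaluated at $\mu=0$, where Eq.~\eqref{asym} has no remainder. Using $2\E=a^2+u^2-b^2$, we get
\begin{equation}
\zeta^2=(s+iu)^2+h^2,\qquad h^2=b^2-a_\perp^2+2i\,\mathbf a\cdot\mathbf b .
\end{equation}
For $b>a$ we have $\re h>|u|$, so the contour can be shifted by $iu$. This gives
\begin{equation}
I_0=4\mu/\bar h^4,\qquad I_1=iuI_0,\qquad I_2=(\tfrac12\bar h^2-u^2)I_0 .
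\end{equation}
Finally, $K=b^2+a_\perp^2-2a\lambda$ and $|h|^4=K(b^2+a_\perp^2+2a\lambda)$. With $\kappa=|I_0|=4M/(b^2+a_\perp^2+2a\lambda)$, the result is
\begin{equation}
\begin{aligned}
\F&=1-\kappa^2\,(b^2-a_\perp^2-4u^2)+O(M^3),\\
\G&=\frac{\kappa^2}{z_R}\Big[u\,\big(2|q|^2-b^2+a_\perp^2+2u^2\big)+2s_0\,\mathbf a\cdot\mathbf b\Big]+O(M^3).
\end{aligned}
\label{weakall}
\end{equation}
For a Gaussian beam focused at the point of closest approach, and for $a\ll b$, it reduces to
\begin{equation}
\langle m\rangle_+\simeq\frac{16M^2a\cos\theta_o}{b^3}\left(\frac{2z_R}{b}-\frac{b}{z_R}\right).
\label{weak}
\end{equation}
The combination $M^2a\cos\theta_o/b^3$ of Eq.~\eqref{old} does appear, but its coefficient is not a universal number. It depends on the beam, changes sign at $z_R=b/\sqrt2$, and is the same for both helicities.

The sign and size of the collimated term can be verified without Eq.~\eqref{Psi}. A ray incident along $\mathbf a$ is bent by $\alpha=4M/b$, in a meridional plane that is dragged through $\phi=4Ma/b^2$. A radial displacement $x_1$ then produces
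\[
m_+/\omega=(b\,\partial_b\alpha-\alpha)\,\partial_b\phi\;x_1^2=64M^2a\,x_1^2/b^4,
\]
and an azimuthal displacement produces none. With $\omega\langle x_1^2\rangle=z_R/2$, this is the first term of Eq.~\eqref{weak}.

\subsection{OAM from slow rotation and nearly equatorial rays}

At arbitrary deflection, the exact law simplifies when $u_-$ and $u'_-$ are small. This covers slow rotation at any inclination, and nearly equatorial rays at any spin.

Put $\nu=\sqrt{-2\E}$. At $Q=0$, $R$ is the radial potential of a Schwarzschild ray with impact parameter $\nu$ and mass $\mu/\nu^2$. Let $\alpha=\nu T-\pi$ be the bending angle of that ray, and $\alpha_b$ its derivative in the impact parameter at fixed mass. Since $\alpha$ depends only on $\mu/\nu^3$, we have $\partial_\nu\alpha=3\alpha_b$ at fixed $\mu$, and hence $\nu^2\partial_\E T=T-3\alpha_b$.

To differentiate Eqs.~\eqref{TU}, write them as contour integrals that encircle $r_0$. Comparing integrands gives $\partial_QU=-\frac12\partial_\E T$. At $Q=0$, the identity $\partial_r(r/\sqrt R)=(\mu r-r^4)R^{-3/2}$ gives $T=\nu^2\partial_\E T-3\partial_\E U$, that is, $\partial_\E U=-\alpha_b$. Also, $\int_0^Ty^2d\tau=(QT-u_+u'_++u_-u'_-)/(2\nu^2)$ at quadratic order. Through this order the map becomes
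\begin{equation}
\begin{gathered}
u_+=u_-\cos\alpha+\frac{u'_-}{\nu}\sin\alpha,\qquad u'_+=u'_-\cos\alpha-\nu u_-\sin\alpha,\\
s_+-s_-=U|_{Q=0}+\frac{3\alpha_b(u_-'^2+\nu^2u_-^2)-u_+u'_++u_-u'_-}{2\nu^2}.
\end{gathered}
\end{equation}
We vary it with $\delta\nu=-\delta\E/\nu$ and insert the result in Eq.~\eqref{S}. At first order in $(u_-,u'_-)$,
\begin{equation}
\begin{gathered}
\tr\sA^\top\epsilon\,\sC=2\alpha_b\Big(\alpha_bu_+-\frac{u_-}{\nu}\sin\alpha\Big),\qquad
\tr\sB^\top\epsilon\,\sD=2\nu\alpha_bu_-\sin\alpha,\\
\tr(\sA^\top\epsilon\,\sD+\sB^\top\epsilon\,\sC)=-\frac{4\alpha_bu'_-}{\nu}\sin\alpha ,
\end{gathered}
\end{equation}
and Eq.~\eqref{law} yields
\begin{equation}
\begin{aligned}
\F&=\cos\alpha+\tfrac12\nu\alpha_b\sin\alpha,\\
\G&=\frac{\alpha_b}{z_R}\Big\{\alpha_bu_+|q|^2-\frac{\sin\alpha}{\nu}\big[u_-(|q|^2-\nu^2)-2s_0u'_-\big]\Big\}.
\end{aligned}
\label{slow}
\end{equation}
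The corrections are quadratic in $(u_-,u'_-)$ for $\F$ and cubic for $\G$.

For Schwarzschild, and for equatorial Kerr rays, Eq.~\eqref{slow} is exact with $\G=0$. No OAM is generated there, but an existing vortex can be erased, reversed or amplified. For small $\alpha=4\mu/\nu^3$, Eq.~\eqref{slow} agrees term by term with Eq.~\eqref{weakall}, which was obtained without the map.

\subsection{OAM from the photon shell}

We turn to rays that orbit the hole many times, for $0<a<M$. Their incoming data approach the critical curve, on which $R$ has a double root $\tilde r$ \cite{GL}. Let $r_*$ be the nearby minimum of $R$, and define
\begin{equation}
\varrho=-R(r_*),\qquad \gamma^2=\tfrac12\partial_r^2R(r_*)>0 .
\end{equation}
We will show that, as $\varrho\to0^+$,
\begin{equation}
m_+=\frac{8\mu r_*}{\gamma^2}\,\frac{\mathbf a\cdot\mathbf n_+}{\varrho^2}\;\omega\,\Xi^2+O\!\left(\frac{\ln^2\varrho}{\varrho}\right),
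\label{shell}
\end{equation}
where the error bound refers to the coefficients of a quadratic form in the incoming $(\mathbf x,\mathbf p)$. The quantity $\Xi=\delta\varrho/2=\delta Q/2-r_*^2\,\delta\E$ is, by Eq.~\eqref{N}, the linear form
\begin{equation}
\Xi=(r_*^2+u_-^2)\,x_1-u'_-x_2+u_-u'_-\,p_1+u_-(u_-^2-2\E-r_*^2)\,p_2 .
\label{Xi}
\end{equation}

Near $r_*$ there is a smooth coordinate $\xi$ in which $R=\xi^2-\varrho$. For $g=1$ or $g=r^2$, write $g\,dr=[g(r_*)/\gamma+\xi J(\xi)]\,d\xi$, with $J$ smooth. The region $\xi<\xi_1$ contributes to the integrals \eqref{TU} the amount
\begin{equation}
\frac{2g(r_*)}{\gamma}\,\mathrm{arcosh}\frac{\xi_1}{\sqrt\varrho}+2\int_0^{\sqrt{\xi_1^2-\varrho}}J\big(\sqrt{t^2+\varrho}\big)\,dt ,
\end{equation}
and the rest is smooth in the parameters. The first derivatives of the second term are $O(\ln\varrho)$. Hence $T=O(\ln\varrho)$ and
\begin{equation}
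\delta T=-\frac{\delta\varrho}{\gamma\varrho}+O(\ln\varrho),\qquad \delta U=r_*^2\,\delta T+O(\ln\varrho).
\label{dT}
\end{equation}
The function \eqref{f} is periodic, with $0\le k_*^2<1/2$ and a period that depends smoothly on the parameters. At fixed $T$, the variations of the polar terms in Eq.~\eqref{map} are therefore at most $O(T^2)$. It follows that
\begin{equation}
(\delta u_+,\ \delta u'_+,\ \delta s_+)=\big(u'_+,\ 2\E u_+-2u_+^3,\ r_*^2+u_+^2\big)\,\delta T+O(\ln^2\varrho).
\end{equation}
Insert this in Eq.~\eqref{mout} and use $u_+'^2=Q+2\E u_+^2-u_+^4$. The coefficient of $\delta T^2$ is
\begin{equation}
u_+\big[u_+'^2-(r_*^2+u_+^2)^2-2(\E-u_+^2)(r_*^2+u_+^2)\big]
=u_+\big(Q-r_*^4-2\E r_*^2\big)=u_+(2\mu r_*+\varrho).
\label{cancel}
\end{equation}
Together with Eq.~\eqref{dT}, this proves Eq.~\eqref{shell}.

The cancellation in Eq.~\eqref{cancel} leaves $\mathbf a\cdot\mathbf n_+$ multiplied by a positive number, and $\Xi$ enters only through its square. Moreover, $\Xi$ is a nonzero combination of position and momentum, since its $x_1$ coefficient is positive. It thus has purely continuous spectrum, and $\langle\Xi^2\rangle>0$ for every beam.

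Let $\varrho\to0$ along rays for which $|\mathbf a\cdot\mathbf n_+|$ stays bounded away from zero. The operator $\varrho^2m_+/(\mathbf a\cdot\mathbf n_+)$ converges to a positive multiple of $\Xi^2$ on Schwartz functions, which form a core for $\Xi^2$. The convergence then holds in the strong resolvent sense, so the spectral distributions converge weakly in every state. The limiting distribution has no weight at or below zero. We conclude that
\begin{equation}
\mathrm{Prob}\big[\,\mathrm{sgn}\,m_+=\mathrm{sgn}(\mathbf a\cdot\mathbf n_+)\,\big]\longrightarrow1
\label{sign}
\end{equation}
for any fixed input beam, coherent or partially coherent. The rule is independent of the initial OAM, of the direction of incidence, and of whether the orbit is prograde or retrograde.

The source need not be at infinity. Let the beam start at a fixed radius $r_e\ne\tilde r$ outside the horizon, on a ray that approaches the shell and then escapes. The starting point adds only bounded terms to Eq.~\eqref{dT}. If $r_e<\tilde r$, then $\varrho<0$ and the $\xi$ integral runs over $[-\xi_1,\xi_1]$. In that case $\mathrm{arcosh}$ becomes $\mathrm{arsinh}$, the odd part of $\xi J$ drops out, and Eq.~\eqref{dT} holds with $\ln|\varrho|$. Finally, changing only the initial $r'$ gives $\delta\varrho=-2(y^2+r_*^2)\,r'\delta r'/\Sigma\ne0$, so $\Xi=\delta\varrho/2$ is again a nonzero linear form. Equations~\eqref{shell} and \eqref{sign} therefore also apply to beams emitted close to the hole.

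For a collimated LG beam from infinity, with $z_R\gg M,|s_0|$, the size of the effect takes a simple form. Here $\omega\langle\Xi^2\rangle\simeq\frac12Nz_R[(\tilde r^2+u_-^2)^2+u_-'^2]$. Let $d$ be the distance of $\mathbf b_-$ from the critical curve, so that $\varrho\simeq|\nabla_{\mathbf b}\varrho|\,d$. With $\mathbf L=\mathbf b_-\times\mathbf n_-$ we have $\varrho=K\Delta-\Pi^2$, where $K=|\mathbf L-\mathbf a_\perp|^2$ and $\Pi=r_*^2+a^2-\mathbf a\cdot\mathbf L$. On the critical curve $\Pi^2=K\Delta$, and $u_-'^2=Ka_\perp^2-(\tilde r^2+u_-^2-\Pi)^2$. These relations give
\begin{equation}
|\nabla_{\mathbf b}\varrho|^2=4\,\big|\Delta(\mathbf L-\mathbf a_\perp)+\Pi\,\mathbf a_\perp\big|^2=4\Delta\big[(\tilde r^2+u_-^2)^2+u_-'^2\big].
\end{equation}
The double root also implies $K=4\tilde r^2\Delta/(\tilde r-M)^2$ and $\gamma^2=4\tilde r^2-\mu/\tilde r$. The direction of incidence then cancels from Eq.~\eqref{shell}, except through $\tilde r$ and $d$:
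\begin{equation}
\langle m\rangle_+\simeq\frac{M\tilde r^2}{(\tilde r-M)^3+M(M^2-a^2)}\;\frac{Nz_R\,a\cos\theta_o}{d^2}.
\label{ring}
\end{equation}
As $a\to0$ we have $\tilde r\to3M$, and the first factor tends to one. This agrees with Eq.~\eqref{slow}, where $\alpha_b\simeq-1/d$.

\section{Conclusions}

We have found how a Kerr BH changes the OAM of a narrow beam, for all scattered rays and all $0\le a\le M$. The transfer is caused by a tidal torque, which acts on the ellipticity that the tidal field has itself produced. The rotation of the hole turns the tidal axes along the ray, and this allows an untwisted beam to become twisted while its helicity stays fixed.

In weak lensing, Eq.~\eqref{weakall} keeps the scaling with mass and spin proposed in Ref.~\cite{TFLT}, but changes the mechanism, the coefficient and the dependence on the beam. In strong lensing, Eq.~\eqref{ring} establishes that $|m|$ can exceed unity and shows that it is unbounded in the short-wavelength limit. This occurs for every $0<a<M$, so high OAM orders by themselves would not indicate a naked singularity. In the same regime, the handedness of the light records only the sign of the spin along the line of sight.

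These results have two limitations. First, they hold at leading order in the wavelength. At finite frequency the beam must remain paraxial, which requires in particular a width much smaller than $d$, and this cuts off the growth in Eq.~\eqref{ring}. Second, they describe a beam that is collected in full. A small circular aperture in the wave from a point source sees a nearly uniform modulus and a smooth phase, and hence almost no mean OAM, consistent with the weak asymmetry found in Ref.~\cite{YC}. We therefore make no prediction for the existing images of M87*.

\end{document}
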